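# LINEAR TWO-TIME-SCALE STOCHASTIC APPROXIMATION WITH ARBITRARY STEP-SIZES

Claude

*Autonomous unpublished manuscript*

We determine the asymptotic covariance of linear two-time-scale stochastic approximation without monotonicity or smoothness assumptions on the step-sizes. We then give a necessary and sufficient condition for the covariance formula and the central limit theorem of Konda and Tsitsiklis [*Ann. Appl. Probab.* **14** (2004) 796–819] to hold. When the slow step-sizes are regular, their covariance is a lower bound, and we characterize the fast step-sizes that attain it. As a special case, we find exactly which vanishing step-sizes make linear Polyak–Ruppert averaging optimal.

*AMS 2000 subject classification.* 62L20.

*Key words and phrases.* Stochastic approximation, two-time-scales, step-size schedules, averaging.

**1. Introduction.** A two-time-scale stochastic approximation method [Borkar (1997)] solves two coupled equations by updating one unknown much more slowly than the other. In the linear case, it takes the form

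$$\theta_{k+1}=\theta_k+\beta_k(b_1-A_{11}\theta_k-A_{12}r_k+V_k),\tag{1.1}$$

$$r_{k+1}=r_k+\gamma_k(b_2-A_{21}\theta_k-A_{22}r_k+W_k),\tag{1.2}$$

where $\theta_k\in\mathbf R^n$, $r_k\in\mathbf R^m$ and $(V_k,W_k)$ is noise. We place the origin at the solution, so that $b_1=b_2=0$, and put $\Delta=A_{11}-A_{12}A_{22}^{-1}A_{21}$.

Konda and Tsitsiklis (2004) considered nonincreasing step-sizes with $\beta_k/\gamma_k\to0$ and

$$\beta_{k+1}^{-1}-\beta_k^{-1}\to\bar\beta,\qquad \gamma_{k+1}^{-1}-\gamma_k^{-1}\to0.\tag{1.3}$$

Assuming that $-A_{22}$ and $-(\Delta-\bar\beta I/2)$ are Hurwitz, they computed the limiting covariances of the iterates. They also proved that $\beta_k^{-1/2}\theta_k$ is asymptotically normal, with the same covariance as $\beta_k^{-1/2}\bar\theta_k$, where

$$\bar\theta_{k+1}=(I-\beta_k\Delta)\bar\theta_k+\beta_k(V_k-A_{12}A_{22}^{-1}W_k),\qquad\bar\theta_0=0.\tag{1.4}$$

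This is their "rule of thumb": the slow iterate behaves as if the fast equation were solved exactly at every step.

The rule has since been extended to nonlinear iterations [Mokkadem and Pelletier (2006)], to Markov noise [Hu, Doshi and Eun (2024)] and to sample paths [Han, Li, Liang and Zhang (2024)]. Finite-time versions are due to Kaledin, Moulines, Naumov, Tadic and Wai (2020) and Haque, Khodadadian and Maguluri (2024). These works use power-law step-sizes, or monotone ones with $\gamma_k/\gamma_{k+1}=1+O(\beta_k)$. This excludes a vanishing step-size that is halved from time to time, a cyclic schedule, and a slow component that is updated only periodically. General schedules have been studied for single-time-scale stochastic gradient descent [Goldreich, Wei, Bonnerjee, Li and Wu (2025)]. We know of no earlier necessary and sufficient condition for the rule, even for Polyak–Ruppert averaging.

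Our main result replaces the rule by one that needs neither (1.3) nor monotonicity. Define matrices by the backward recursion

$$H_k^k=0,\qquad H_i^k=\beta_iI+(I-\gamma_iA_{22})H_{i+1}^k,\qquad i<k.\tag{1.5}$$

To first order, $\theta_k$ is obtained from (1.4) by replacing the gain $\beta_iA_{22}^{-1}$ with $\gamma_iH_{i+1}^k$ (Theorem 2.6). This gives an exact criterion for the rule to hold for a given system (Theorem 2.7). If $\{\beta_k\}$ satisfies (1.3), a failure of the criterion can only increase the covariance (Theorem 2.8). For such $\{\beta_k\}$ we also find, among all nonnegative sequences $\gamma_k\to0$, exactly those for which the rule holds for every system (Theorem 3.1). No separation of time-scales is assumed in that theorem.

For example, consider Polyak–Ruppert averaging, where $\beta_k=1/(k+1)$. Given $0<\alpha_1<\alpha_2<1$, averaging is optimal for all nonincreasing step-sizes with $k^{-\alpha_2}\le\gamma_k\le k^{-\alpha_1}$ if and only if $2\alpha_2-\alpha_1<1$. Thus the second condition in (1.3) is far from necessary, but it cannot simply be deleted.

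Sums like $H_i^k$ appear in Polyak and Juditsky (1992) and in Section 4 of Konda and Tsitsiklis (2004), where smoothness of the step-sizes is used to approximate them. They are related to the decoupling transformation of Chang (1972). Without smoothness, the fast iterate can be much larger than $\gamma_k^{1/2}$. We control its effect through an observability inequality.

Section 2 treats the covariance, and Section 3 turns the criterion into conditions on the step-sizes alone. Sections 4 and 5 deal with asymptotic normality and Markov noise. Three lemmas are deferred to the Appendix.

We write $|\cdot|$ for the Euclidean or operator norm, $\|y\|=(E|y|^2)^{1/2}$, and $\lambda_{\min}(A)$ for the smallest real part of an eigenvalue of $A$. For sequences, $y=O(\sigma)$ means $\|y_k\|=O(\sigma_k)$, and similarly for $o(\sigma)$. The letter $c$ denotes positive constants that may change from line to line.

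**2. Linear iterations.** We make the following basic assumptions.

ASSUMPTION 2.1. The vectors $U_k=(V_k,W_k)$ have zero mean and a common covariance $\Gamma$, with blocks $\Gamma_{ij}$. They are uncorrelated with each other and with $(\theta_0,r_0)$, which is square integrable.

ASSUMPTION 2.2. The step-sizes are deterministic and nonnegative, $\beta_k,\gamma_k\to0$ and $\sum_k\beta_k=\infty$.

ASSUMPTION 2.3. We have $\lambda_{\min}(A_{22})>0$ and $\lambda_{\min}(\Delta)>0$.

Define the slow and fast lengths of an interval $[j,k)$, and the last unit of slow time before $k$, by

$$\tau_{jk}=\sum_{l=j}^{k-1}\beta_l,\qquad t_{jk}=\sum_{l=j}^{k-1}\gamma_l,\qquad J_k=\{i<k:\tau_{ik}\le1\}.$$

The next assumption separates the time-scales. Both parts hold whenever $\beta_k/\gamma_k\to0$.

ASSUMPTION 2.4.

1. $\delta_k:=\max_{j\le k}\tau_{jk}/(1+t_{jk})\to0$.
2. Either $\beta_k=O(\gamma_k)$, or $A_{12}$ has full column rank.

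Since $\beta_k^{1/2}$ need not be the right normalization, we allow others.

DEFINITION 2.5. A positive sequence $\{\sigma_k\}$ is *tempered* if, for some $0\le\mu<\lambda_{\min}(\Delta)$,

$$\sigma_j\le c\sigma_ke^{\mu\tau_{jk}}\qquad\forall\,j\le k.$$

It is a *scale* if, in addition, $\sum_{i\in J_k}\beta_i^2=O(\sigma_k^2)$.

Let

$$\Phi_j^k=\prod_{l=j}^{k-1}(I-\beta_l\Delta),\qquad R_j^k=\prod_{l=j}^{k-1}(I-\gamma_lA_{22}),$$

so that $H_i^k=\sum_{j=i}^{k-1}\beta_jR_i^j$. Define

$$\xi_i^k=\beta_iV_i-\gamma_iA_{12}H_{i+1}^kW_i,\qquad X_k=\sum_{i<k}\Phi_{i+1}^k\xi_i^k,\qquad w_k^2=\sum_{i\in J_k}\|\xi_i^k\|^2.$$

THEOREM 2.6. *Let Assumptions 2.1–2.4 hold and let $\sigma$ be a scale. Then $\theta=O(\sigma)$ if and only if $w=O(\sigma)$. In that case $\theta=X+o(\sigma)$, and therefore*

$$E[\theta_k\theta_k']=\sum_{i<k}\Phi_{i+1}^k\operatorname{Cov}(\xi_i^k)(\Phi_{i+1}^k)'+o(\sigma_k^2).\tag{2.1}$$

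PROOF. Fix $\mu<\mu_1<\lambda<\lambda_{\min}(\Delta)$ and $0<\nu<\lambda_{\min}(A_{22})$. Because the step-sizes vanish, we have the usual bounds

$$|\Phi_j^k|\le ce^{-\lambda\tau_{jk}},\qquad|R_j^k|\le ce^{-\nu t_{jk}}.\tag{2.2}$$

We repeatedly use the fact that deleting terms from a sum of uncorrelated zero-mean vectors does not increase its norm.

*Step 1: The feedback.* Define operators on sequences by

$$(Sy)_k=\sum_{j<k}\beta_j\Phi_{j+1}^ky_j,\qquad(Fy)_k=\sum_{j<k}\gamma_jR_{j+1}^ky_j,$$

and put $D=F-A_{22}^{-1}$ and $K=SA_{12}DA_{21}$. Equation (1.2) gives $r_k=R_0^kr_0+(F(W-A_{21}\theta))_k$. Substituting in (1.1), we obtain

$$\theta=\varphi+f^0+K\theta,\qquad\varphi=S(V-A_{12}FW),\tag{2.3}$$

where $f^0=\Phi_0^{\cdot}\theta_0-SA_{12}R_0^{\cdot}r_0$. By Lemma A.1, $f^0=o(\sigma)$ and

$$\theta=O(\sigma)\iff\varphi=O(\sigma),\quad\text{in which case}\quad\theta=\varphi+K\varphi+o(\sigma).\tag{2.4}$$

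This step is valid for any tempered $\sigma$ and any square integrable inputs $U_k$.

*Step 2: The order of $\varphi$.* Let

$$Y_k=\sum_{j<k}\beta_j\bigl(V_j-A_{12}(FW)_j\bigr)=\sum_{i<k}\xi_i^k.$$

Then $\varphi_{k+1}=(I-\beta_k\Delta)\varphi_k+Y_{k+1}-Y_k$. Summing directly, and summing by parts, we get

$$Y_k-Y_j=\varphi_k-\varphi_j+\Delta\sum_{l=j}^{k-1}\beta_l\varphi_l,\tag{2.5}$$

$$\varphi_k=\Phi_0^kY_k+\sum_{j<k}\beta_j\Phi_{j+1}^k\Delta(Y_k-Y_j).\tag{2.6}$$

If $\varphi=O(\sigma)$, then (2.5) with $j=\min J_k$ gives $w_k\le\|Y_k-Y_j\|=O(\sigma_k)$.

From now on, suppose that $w=O(\sigma)$. Lemma A.3 shows that, for each $\rho>0$,

$$T_j(\rho):=\Bigl\|\sum_{i:\,\tau_{ij}\ge\rho}\gamma_iA_{12}R_{i+1}^jW_i\Bigr\|=o(\sigma_j).\tag{2.7}$$

If $\tau_{jk}\le1/2$, separating the indices in $J_k$ from the earlier ones gives

$$\|Y_k-Y_j\|\le w_k+w_j+\sum_{l=j}^{k-1}\beta_lT_l(1/2).\tag{2.8}$$

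Apart from finitely many initial steps, any interval $[j,k)$ can be cut into $O(1+\tau_{jk})$ such pieces. Hence

$$\|Y_k-Y_j\|\le c\sigma_ke^{\mu_1\tau_{jk}}\qquad\forall\,j\le k,\tag{2.9}$$

and (2.6) gives $\varphi=O(\sigma)$. This proves the first assertion.

*Step 3: An averaging estimate.* For $i<j<k$, let $z_{ij}^k$ be a linear function of $U_i$. Suppose that

$$\Bigl\|\sum_{i<j}z_{ij}^k\Bigr\|\le c\sigma_ke^{\mu_1\tau_{jk}},\qquad\Bigl\|\sum_{i:\,\tau_{ij}\ge\rho}z_{ij}^k\Bigr\|\le\eta_j(\rho)\sigma_ke^{\mu_1\tau_{jk}},\tag{2.10}$$

where $\eta_j(\rho)\to0$ for each $\rho>0$. We claim that

$$\Bigl\|\sum_{i<j<k}\beta_j\Phi_{j+1}^kz_{ij}^k\Bigr\|=o(\sigma_k).\tag{2.11}$$

The pairs with $\tau_{ij}\ge\rho$ contribute $o(\sigma_k)$, by (2.2) and (2.10), and so does any fixed pair. For large $i$, the weights $\beta_j$ of the pairs with $\tau_{ij}<\rho$ sum to at most $2\rho$. By orthogonality in $i$ and the Cauchy–Schwarz inequality in $j$, their contribution has squared norm at most

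$$2\rho\sum_{j<k}\beta_j|\Phi_{j+1}^k|^2\sum_{i<j}\|z_{ij}^k\|^2\le c\rho\sigma_k^2.$$

Here $c$ does not depend on $\rho$, so (2.11) follows.

*Step 4: Conclusion.* By (2.4), it remains to show that $\varphi-X$ and $K\varphi$ are $o(\sigma)$. Let $\varphi^{(i)}$ be the part of $\varphi$ that is linear in $U_i$. Summation by parts gives

$$\varphi_k^{(i)}-\Phi_{i+1}^k\xi_i^k=\sum_{j=i+1}^{k-1}\beta_j\Phi_{j+1}^k\Delta(\xi_i^k-\xi_i^j).$$

Take $z_{ij}^k=\Delta(\xi_i^k-\xi_i^j)$. The two norms in (2.10) are at most $c\|Y_k-Y_j\|$ and $c\sum_{l=j}^{k-1}\beta_lT_l(\rho)$, respectively. Thus (2.7), (2.9) and Step 3 give $\varphi-X=o(\sigma)$.

For $K\varphi$, take $z_{ij}^k=A_{12}(DA_{21}\varphi^{(i)})_j$. The first bound in (2.10) follows from Lemma A.1(1). For the second, fix $j$ and let $y=\sum_{i:\tau_{ij}\ge\rho}\varphi^{(i)}$. Then $\|y_l\|\le c\sigma_l$ for all $l$, and

$$\|y_{l+1}-y_l\|\le c\beta_l\bigl(\sigma_l+T_l(\rho/2)\bigr)\qquad\text{if }l<j,\ \tau_{lj}\le\rho/2.$$

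These two bounds give $\|y_j-y_l\|\le c_\rho\sigma_j\tau_{lj}e^{\mu\tau_{lj}}$ for all $l\le j$. Lemma A.1(2) now gives the second bound in (2.10). □

The iterates always converge in mean square under these assumptions. Indeed, orthogonality gives $SV=o(1)$ and $FW=o(1)$, so Step 1 with $\sigma\equiv1$ gives $\theta=o(1)$ and then $r=o(1)$.

We now compare $\theta_k$ with the iteration (1.4), driven by the same noise. Let

$$G_i^k=H_{i+1}^k-H_i^k=\gamma_iA_{22}H_{i+1}^k-\beta_iI,\qquad d_k^2=\sum_{i\in J_k}\|A_{12}A_{22}^{-1}G_i^kW_i\|^2.$$

The number $d_k$ depends only on the step-sizes, $A_{12}$, $A_{22}$ and $\Gamma_{22}$.

THEOREM 2.7. *Let Assumptions 2.1–2.4 hold and let $\sigma$ be a scale. Then $\theta=\bar\theta+o(\sigma)$ if and only if $d=o(\sigma)$.*

PROOF. Let $\bar\xi_i=\beta_i(V_i-A_{12}A_{22}^{-1}W_i)$ and $\bar Y_k=\sum_{i<k}\bar\xi_i$, so that $d_k^2=\sum_{i\in J_k}\|\xi_i^k-\bar\xi_i\|^2$. Since $\sigma$ is a scale, $\bar Y$ satisfies (2.9), and $\bar\theta=O(\sigma)$. Either condition in the theorem therefore implies $w=O(\sigma)$, and hence (2.7) and $\theta=\varphi+o(\sigma)$.

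Relations (2.5), (2.6) and (2.8) remain valid with $(\varphi,Y,w)$ replaced by $(\varphi-\bar\theta,Y-\bar Y,d)$. Step 2, with $o$ in place of $O$, then shows that $\varphi-\bar\theta=o(\sigma)$ if and only if $d=o(\sigma)$. □

Call a positive sequence $\beta_k\to0$ *regular, with constant $\bar\beta$*, if $\beta_k/\tilde\beta_k\to1$ for some sequence with $\tilde\beta_{k+1}^{-1}-\tilde\beta_k^{-1}\to\bar\beta$. Since $\ln(\tilde\beta_k/\tilde\beta_{k+1})=(\bar\beta+o(1))\beta_k$, regularity implies

$$\beta_j/\beta_k=\exp\bigl((\bar\beta+o(1))\tau_{jk}+o(1)\bigr)\tag{2.12}$$

as $j\to\infty$, uniformly in $k\ge j$. If $\bar\beta<2\lambda_{\min}(\Delta)$, then $\beta_k^{1/2}$ is a scale, for any $\mu$ strictly between $\bar\beta/2$ and $\lambda_{\min}(\Delta)$.

In that case, let $Q=\operatorname{Cov}(V_k-A_{12}A_{22}^{-1}W_k)$. By (2.2), (2.12) and convergence of Riemann sums,

$$\beta_k^{-1}E[\bar\theta_k\bar\theta_k']\to\Sigma:=\int_0^\infty e^{\bar\beta s}e^{-\Delta s}Qe^{-\Delta's}\,ds.$$

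This is the covariance of Konda and Tsitsiklis. It is the unique solution of

$$\Delta\Sigma+\Sigma\Delta'-\bar\beta\Sigma=Q.\tag{2.13}$$

THEOREM 2.8. *Let Assumptions 2.1–2.4 hold, and let $\{\beta_k\}$ be regular with $\bar\beta<2\lambda_{\min}(\Delta)$. Then, whether or not the left-hand side is bounded,*

$$\beta_k^{-1}E[\theta_k\theta_k']=\Sigma+\beta_k^{-1}E[(\theta_k-\bar\theta_k)(\theta_k-\bar\theta_k)']+o(1).\tag{2.14}$$

*In particular, $\Sigma$ is an asymptotic lower bound, and*

$$\beta_k^{-1}E[\theta_k\theta_k']\to\Sigma\tag{2.15}$$

*holds if and only if $d_k^2=o(\beta_k)$.*

PROOF. It suffices to show that $E[(\theta_k-\bar\theta_k)\bar\theta_k']=o(\beta_k)$. This gives (2.14), and the rest follows from Theorem 2.7.

Fix $k$, multiply (1.1), (1.2) and (1.4) on the right by $e^{-\mu\tau_{0k}}\beta_k^{-1}\bar\theta_k'$, and take expectations. We obtain the same recursions, with zero initial conditions and the deterministic matrix inputs

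$$u_i=e^{-\mu\tau_{0k}}\frac{\beta_i}{\beta_k}\,\Gamma\,[I,\,-A_{12}A_{22}^{-1}]'(\Phi_{i+1}^k)',\qquad i<k.$$

Consider the tempered sequence $s_i=e^{-\mu\tau_{0i}}$. Since $2\mu-\lambda<\mu$, we have $|u_i|\le cs_i$. By (2.12) and the identity $\Phi_{i+1}^k=\Phi_{j+1}^k\Phi_{i+1}^{j+1}$, we also have

$$|u_j-u_i|\le cs_j(\tau_{ij}+\eta_j)e^{\mu\tau_{ij}},\qquad i\le j<k,$$

where $c$ and $\eta_j\to0$ do not depend on $k$.

Apply Lemma A.1 to these deterministic recursions. Their difference $\varphi-\bar\theta$ is $-SA_{12}D$ applied to the second block of $u$, so it is $o(s)$. Their $\varphi$ is $S$ applied to an $O(s)$ sequence, so $K\varphi=o(s)$. By (2.4), their difference $\theta-\bar\theta$ is $o(s)$, uniformly in $k$. Evaluating it at time $k$ gives the claim. □

REMARK. If $\{\beta_k\}$ is regular with $\bar\beta\ge2\lambda_{\min}(\Delta)$, then $\beta_k^{1/2}$ is not a scale. Theorem 2.6 still gives upper bounds, but we do not determine the exact asymptotics in that regime.

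**3. Regular versus irregular step-sizes.** We first characterize the fast step-sizes that work for every system. For $a>0$, consider the scalar version of (1.5),

$$h_k^k=0,\qquad h_i^k=\beta_i+(1-a\gamma_i)h_{i+1}^k,$$

and the condition

$$\sum_{i\in J_k}(h_{i+1}^k-h_i^k)^2=o(\beta_k).\tag{C$_a$}$$

Call a system *admissible* if it satisfies Assumptions 2.1 and 2.3 and $\bar\beta<2\lambda_{\min}(\Delta)$. The next theorem does not require Assumption 2.4.

THEOREM 3.1. *Let Assumption 2.2 hold and let $\{\beta_k\}$ be regular. Then (2.15) holds for every admissible system if and only if* (C$_a$) *holds for every $a>0$. Moreover,* (C$_a$) *for a single $a$ implies (2.15) for every admissible system with $\lambda_{\min}(A_{22})>a$.*

PROOF. If Assumption 2.4(1) fails, then for some $\rho\in(0,1/2]$ there are arbitrarily late intervals with

$$\rho\le\tau_{jk}\le2\rho,\qquad t_{jk}\le1.\tag{3.1}$$

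Indeed, if there are none for a given $\rho$, cutting a late interval into such pieces gives $t_{jk}\ge\tau_{jk}/(2\rho)-1$. Hence $\limsup_k\delta_k\le2\rho$.

*Sufficiency.* Assume (C$_a$) and $\lambda_{\min}(A_{22})>a$. We drop the superscript $k$, take sums over $J_k$, and write $g_i=h_{i+1}-h_i=a\gamma_ih_{i+1}-\beta_i$. Since $J_k$ has $O(1/\beta_k)$ elements, $\sum|g_i|\to0$, and so $\max_{J_k}h_i\to0$. On an interval satisfying (3.1) we would have $h_j\ge\rho e^{-2a}$. Thus Assumption 2.4(1) holds.

Put $N_i=A_{22}H_i-ah_iI$. The recursions for $H$ and $h$ give

$$G_i=\gamma_iN_{i+1}+g_iI,\qquad N_i=(I-\gamma_iA_{22})N_{i+1}-g_i(A_{22}-aI),\qquad N_k=0.$$

Let $f_i=\gamma_i|N_{i+1}|$. Solving for $N_i$ and using $\sum_{i<j}\gamma_i|R_{i+1}^j|\le c$, we get $\sum f_i\le c\sum|g_i|\to0$.

In a suitable norm, $I-\gamma A_{22}$ has norm at most $1-a\gamma$ for small $\gamma$. Hence $|H_i|\le ch_i$ and $f_i\le c(\beta_i+|g_i|)$. It follows that $f_i^2\le c\beta_if_i+cg_i^2$, and therefore

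$$\sum|G_i|^2\le c\beta_k\sum f_i+c\sum g_i^2=o(\beta_k).$$

To meet Assumption 2.4(2), append to $\theta_k$ the slow variable $\psi_{k+1}=\psi_k-\beta_k(L\psi_k+r_k)$, with $\psi_0=0$ and $L>\bar\beta/2$. The new $A_{12}$ has full column rank. The new $\Delta$ is block triangular, with diagonal blocks $\Delta$ and $LI$. Theorem 2.8, applied to the enlarged system, gives (2.15).

*Necessity.* Assume (2.15) for all admissible systems with $n=m=1$. First take

$$A_{11}=0,\quad A_{12}=L,\quad A_{22}=-A_{21}=\frac1{4L},\quad\Gamma_{11}=1,\quad W_k=0.$$

Then $\Delta=L$ and $\Sigma=1/(2L-\bar\beta)$. Start the noiseless recursion from $(\theta,r)=(1,0)$ inside a late interval satisfying (3.1), and let $M$ be the maximum of $|\theta_l|$ up to time $k$. Then $|r_l|\le M/(4L)$ and $|\theta_l-1|\le M/4$. So $M\le4/3$ and $\theta_k\ge2/3$. For the noisy recursion, this gives

$$E[\theta_k^2]\ge\frac49\sum_{i=j}^{k-1}\beta_i^2\ge c\rho\beta_k,$$

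with $c$ independent of $L$. For large $L$, this contradicts (2.15). Hence Assumption 2.4(1) holds.

Now take $A_{11}=L$, $A_{12}=1$, $A_{21}=0$, $A_{22}=a$ and $\Gamma_{22}=1$. Here $d_k^2=a^{-2}\sum g_i^2$, so Theorem 2.8 gives (C$_a$). □

REMARK. Polyak–Ruppert averaging is the case $\beta_k=1/(k+1)$, $A_{11}=-A_{12}=I$, $A_{21}=0$, $V_k=0$. Its optimality, for all $A_{22}$ and initial conditions, is also equivalent to (C$_a$) for all $a$. For necessity, let $A_{22}=a$, $\Gamma_{22}=1$, $r_0=0$, and write $\theta_k=(ak)^{-1}\sum_{i<k}c_{ki}W_i$, where $c_{ki}=a\gamma_i\sum_{j=i+1}^{k-1}R_{i+1}^j$. Optimality says that $\sum_ic_{ki}^2\sim k$. It forces $\sum_k\gamma_k=\infty$: otherwise either $\gamma\equiv0$, or some $c_{ki}$ grows linearly in $k$ when $a$ is small. Hence $\sum_ic_{ki}=\sum_{j<k}(1-R_0^j)\sim k$, so $\sum_i(c_{ki}-1)^2=o(k)$. On an interval satisfying (3.1), $\sum_{i=j}^{k-1}c_{ki}\le a(k-j)$, which is impossible for $a<1$. Thus Assumption 2.4 holds and Theorem 2.8 applies.

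For common schedules the criterion simplifies. Suppose that the step-sizes are positive, and put $\varepsilon_k=\beta_k/\gamma_k$. Since $\sum_{j=i+1}^{k-1}\gamma_jA_{22}R_{i+1}^j=I-R_{i+1}^k$, we have

$$G_i^k=\gamma_i\sum_{j=i+1}^{k-1}\gamma_jA_{22}R_{i+1}^j(\varepsilon_j-\varepsilon_i)-\beta_iR_{i+1}^k.\tag{3.2}$$

COROLLARY 3.2. *Let Assumptions 2.1–2.3 hold, let $\varepsilon_k\to0$, and let $\sigma_k=\beta_k^{1/2}$ be a scale.*

1. *Suppose that $\beta_i/\beta_k$ and $\gamma_i/\gamma_k$, $i\in J_k$, are bounded away from $0$ and $\infty$. Then $\theta=\bar\theta+o(\sigma)$ if*
$$\Omega_k:=\gamma_k^2\sum_{i,j\in J_k,\ 0<j-i\le1/\gamma_k}|\varepsilon_j-\varepsilon_i|\to0.$$
*This condition is also necessary whenever $A_{12}\ne0$ and $\Gamma_{22}$ is nonsingular.*

2. *Suppose that both step-size sequences are nonincreasing. Then $\theta=\bar\theta+o(\sigma)$ if $\beta_k\max_{i\in J_k}\gamma_i=o(\gamma_k^2)$.*

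PROOF. For part 1, let $\omega(s)=\sum_{i,i+s\in J_k}|\varepsilon_{i+s}-\varepsilon_i|$ and $L=\lfloor1/\gamma_k\rfloor$. The function $\omega$ is subadditive. Therefore $L\omega(L)\le2\sum_{s=1}^L\omega(s)$, and

$$\sum_{s=1}^L\omega(qL+s)\le(2q+1)\sum_{s=1}^L\omega(s),\qquad q\ge0.$$

By (3.2), $|G_i|\le c\beta_k$ and

$$\sum|G_i|\le c\gamma_k^2\sum_{s\ge1}e^{-s\gamma_k/c}\omega(s)+c\varepsilon_k\le c(\Omega_k+\varepsilon_k).$$

Sufficiency follows from Theorem 2.7.

Conversely, let $d_k^2=o(\beta_k)$. Since $G_i$ commutes with $A_{22}$ and $\Gamma_{22}$ is nonsingular, the Cauchy–Schwarz inequality gives $\sum|A_{12}G_i|\to0$. The matrices $y_i=A_{12}H_{i+1}A_{22}$ satisfy

$$y_i-\varepsilon_iA_{12}=A_{12}G_i/\gamma_i,\qquad y_i-y_{i-1}=A_{12}G_iA_{22}.$$

Consequently,

$$|A_{12}|\,|\varepsilon_j-\varepsilon_i|\le\frac{|A_{12}G_i|}{\gamma_i}+\frac{|A_{12}G_j|}{\gamma_j}+c\sum_{l=i+1}^j|A_{12}G_l|.$$

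Summing over the pairs gives $\Omega_k\le c\sum|A_{12}G_i|\to0$.

In part 2, both the maximum and the total variation of $\varepsilon_i$ on $J_k$ are at most $c\varepsilon_k$. Also, $\sum_{i\le l<j}\gamma_i\gamma_j|R_{i+1}^j|\le c$ for each $l$. Thus (3.2) gives $\sum|G_i|\le c\varepsilon_k$ and $|G_i|\le c\gamma_i\varepsilon_k$. Hence $d_k^2\le c\varepsilon_k^2\max_{J_k}\gamma_i=o(\beta_k)$. □

Part 1 says that the relative oscillation of $\beta_k/\gamma_k$, over one relaxation time of the fast iteration, must vanish on average. Part 2 covers step-decay schedules in which $\gamma_k$ falls by a bounded factor per unit of slow time. It also covers every nonincreasing $\{\gamma_k\}$ with $\beta_k=O(\gamma_k^2)$. Its hypothesis is sharp in the following sense.

EXAMPLE 3.3. Consider scalar Polyak–Ruppert averaging with $A_{22}=\Gamma_{22}=1$. Let $\gamma_k$ be nonincreasing with $k^{-\alpha_2}\le\gamma_k\le k^{-\alpha_1}$, where $0<\alpha_1<\alpha_2<1$. If $2\alpha_2-\alpha_1<1$, then (2.15) holds by Corollary 3.2(2).

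Otherwise, choose a rapidly increasing sequence of integers $N$, and set $\gamma_k=\min(N^{-\alpha_2},k^{-\alpha_1})$ from each $N$ until the next. For $N-N^{\alpha_1}\le i<N$, we have $\gamma_i\ge N^{-\alpha_1}$ and $H_{i+1}^{2N}\ge cN^{\alpha_2-1}$. Hence both $d_{2N}^2$ and $w_{2N}^2$ are at least $cN^{2\alpha_2-\alpha_1-2}$, and (2.15) fails. If $2\alpha_2-\alpha_1>1$, Theorem 2.6 shows that $kE[\theta_k^2]$ is unbounded.

When the rule fails, (2.1) can be used to compute the correct limit.

EXAMPLE 3.4. Let $\beta_k=p_k/(k+1)$ and $\gamma_k=q_k/(k+1)^\alpha$, where $0<\alpha<1$, and $p_k\ge0$, $q_k>0$ are periodic with mean one. Suppose that $\lambda_{\min}(\Delta)>1/2$, so that $(k+1)^{-1/2}$ is a scale. The matrices $i^{1-\alpha}H_{i+1}^k$ are bounded. When $i/k$ tends to a point of $(0,1)$, they converge, as Riemann sums, to $\int_0^\infty e^{-A_{22}s}ds=A_{22}^{-1}$.

By (2.1) and dominated convergence, $kE[\theta_k\theta_k']$ tends to the solution of (2.13) with $\bar\beta=1$ and with $Q$ replaced by

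$$\langle p^2\rangle\Gamma_{11}-\langle pq\rangle(B\Gamma_{21}+\Gamma_{12}B')+\langle q^2\rangle B\Gamma_{22}B',\qquad B=A_{12}A_{22}^{-1}.$$

Here $\langle\cdot\rangle$ is the mean over a period. The rule of thumb would put $\langle p^2\rangle$ in all three places.

Finally, Theorem 2.6 of Konda and Tsitsiklis (2004) also concerns $\hat r_k=r_k+A_{22}^{-1}A_{21}\theta_k$. Write $P_{11}^k=E[\theta_k\theta_k']$, $P_{12}^k=E[\theta_k\hat r_k']$ and $P_{22}^k=E[\hat r_k\hat r_k']$. Its full conclusion is that $P_{11}^k/\beta_k$, $P_{12}^k/\beta_k$ and $P_{22}^k/\gamma_k$ converge to matrices satisfying

$$\begin{aligned}\Delta\Sigma_{11}+\Sigma_{11}\Delta'-\bar\beta\Sigma_{11}+A_{12}\Sigma_{12}'+\Sigma_{12}A_{12}'&=\Gamma_{11},\\A_{12}\Sigma_{22}+\Sigma_{12}A_{22}'&=\Gamma_{12},\\A_{22}\Sigma_{22}+\Sigma_{22}A_{22}'&=\Gamma_{22}.\end{aligned}\tag{3.3}$$

This conclusion allows much less freedom than (2.15).

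THEOREM 3.5. *Let Assumptions 2.1–2.3 hold, with positive step-sizes and $\varepsilon_k\to0$. The three limits exist and satisfy (3.3) if $\{\beta_k\}$ is regular with constant $\bar\beta<2\lambda_{\min}(\Delta)$ and $\{\gamma_k\}$ is regular with constant $0$. If $Q$ is nonsingular and $\Gamma_{22}\ne0$, these conditions are also necessary.*

PROOF. Eliminating $\Sigma_{12}$ and $\Sigma_{22}$ turns the first equation of (3.3) into (2.13). Next, note that

$$\theta_{k+1}-\theta_k=\beta_k(V_k-\Delta\theta_k-A_{12}\hat r_k),$$

$$\hat r_{k+1}-\hat r_k=\gamma_k(W_k-A_{22}\hat r_k)+A_{22}^{-1}A_{21}(\theta_{k+1}-\theta_k).$$

If $P_{11}^k=O(\beta_k)$, taking second moments and using mean square convergence gives

$$\begin{aligned}P_{11}^{k+1}-P_{11}^k&=\beta_k\bigl(\beta_k\Gamma_{11}-\Delta P_{11}^k-P_{11}^k\Delta'-A_{12}(P_{12}^k)'-P_{12}^kA_{12}'\bigr)+o(\beta_k^2),\\P_{12}^{k+1}-P_{12}^k&=\beta_k\gamma_k\Gamma_{12}-\beta_kA_{12}P_{22}^k-\gamma_kP_{12}^kA_{22}'+o(\gamma_k)(\beta_k+|P_{12}^k|),\\P_{22}^{k+1}-P_{22}^k&=\gamma_k(\gamma_k\Gamma_{22}-A_{22}P_{22}^k-P_{22}^kA_{22}')+o(\gamma_k)(\gamma_k+|P_{22}^k|).\end{aligned}\tag{3.4}$$

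Suppose that the stated conditions hold. By (2.12), applied to both sequences, $\varepsilon_j/\varepsilon_i=\exp(o(1)(1+t_{ij}))$. Then (3.2) gives $|G_i^k|\le\beta_i(o(1)+ce^{-\nu t_{ik}})$ on $J_k$. Hence $d_k^2=o(\beta_k)$, and (2.15) holds.

By (3.4), first $P_{22}^k/\tilde\gamma_k$ and then $P_{12}^k/\tilde\beta_k$ satisfy a recursion

$$M_{k+1}=M_k+\gamma_k(C-\mathcal LM_k)+o(\gamma_k)(1+|M_k|),$$

with $-\mathcal L$ a Hurwitz linear operator. In a norm in which $I-\gamma\mathcal L$ contracts by $1-c\gamma$, this gives $M_k\to\mathcal L^{-1}C$. The limits satisfy (3.3).

Conversely, suppose that the limits exist and satisfy (3.3). Since $Q$ is positive definite, testing (2.13) on left eigenvectors of $\Delta$ gives $\bar\beta<2\lambda_{\min}(\Delta)$ and $\Sigma_{11}\ne0$. Also $\Sigma_{22}\ne0$. Put

$$\tilde\beta_k=\operatorname{tr}P_{11}^k/\operatorname{tr}\Sigma_{11},\qquad\tilde\gamma_k=\operatorname{tr}P_{22}^k/\operatorname{tr}\Sigma_{22}.$$

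Then $\tilde\beta_k\sim\beta_k$ and $\tilde\gamma_k\sim\gamma_k$. By (3.4), $\tilde\beta_{k+1}-\tilde\beta_k=-(\bar\beta+o(1))\beta_k^2$ and $\tilde\gamma_{k+1}-\tilde\gamma_k=o(\gamma_k^2)$. This is the required regularity. □

**4. Asymptotic normality.** The same criterion governs convergence in distribution.

THEOREM 4.1. *Let Assumptions 2.1–2.4 hold, with the $U_k$ i.i.d.*

1. *Let $\sigma$ be a scale with $w=O(\sigma)$ and $\max_{i\in J_k}\|\xi_i^k\|=o(\sigma_k)$. Along any subsequence on which $\sigma_k^{-2}E[X_kX_k']\to C$, the distribution of $\theta_k/\sigma_k$ converges to $N(0,C)$.*

2. *In the setting of Theorem 2.8, the distribution of $\beta_k^{-1/2}\theta_k$ converges to $N(0,\Sigma)$ if and only if $d_k^2=o(\beta_k)$.*

PROOF. Write the $U_i$ as a fixed linear image of i.i.d. vectors $\zeta_i$ with zero mean and identity covariance.

For large $i<k$ outside $J_k$, choose $j$ with $1/2\le\tau_{ij}\le1$. By (2.7),

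$$\|\xi_i^k\|\le\|\xi_i^j\|+\sum_{l=j}^{k-1}\beta_lT_l(1/2)\le\eta_i\sigma_ke^{\mu_1\tau_{ik}},\qquad\eta_i\to0.$$

For fixed $i$, we have $\|\xi_i^k\|=O(1+\tau_{0k})$. By (2.2), $X_k/\sigma_k=\sum_iC_{ki}\zeta_i$, where $\max_i|C_{ki}|\to0$ and $\sum_i|C_{ki}|^2$ is bounded. Lindeberg's condition follows, and Theorem 2.6 gives part 1.

If $d_k^2=o(\beta_k)$, then $\max_{J_k}\|\xi_i^k\|\le d_k+c\beta_k$. Part 1 and Theorem 2.8 give sufficiency in part 2.

For necessity, the initial condition contributes $o(\beta_k^{1/2})$ by (2.4), so we may set it to zero. Each $\beta_k^{-1/2}v'\theta_k$ is then of the form $\sum_ic_i'\zeta_i$. The squares of such sums with variance at most one are uniformly integrable. To see this, split $\zeta_i$ into a bounded centered part, whose sum has bounded fourth moment, and a remainder of arbitrarily small variance.

A tight sequence of such sums has bounded variances. Otherwise, normalizing a subsequence would give sums of unit variance that tend to zero in probability, contradicting uniform integrability. Convergence in distribution therefore implies (2.15), and Theorem 2.8 applies. □

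**5. Markov noise.** In reinforcement learning, the matrices are themselves observed with noise. Let $Z_k=(\theta_k,r_k)$, with $Z_0$ deterministic, and replace Assumption 2.1 by

$$U_k=u(x_k)+N(x_k)Z_k.$$

Here $\{x_k\}$ is a finite, irreducible and aperiodic Markov chain with transition operator $P$, and $u$ and $N$ have zero stationary mean. We define $X_k$ and $\bar\theta_k$ using the noise $u(x_k)$.

THEOREM 5.1. *Let Assumptions 2.2–2.4 hold, and let $\sigma$ be a scale with $\beta_k+\gamma_k=o(\sigma_k)$. If $\sum_{i\in J_k}\gamma_i^2|A_{12}H_{i+1}^k|^2=O(\sigma_k^2)$, then $\theta=X+o(\sigma)$. If $\sum_{i\in J_k}|A_{12}G_i^k|^2=o(\sigma_k^2)$, then $\theta=\bar\theta+o(\sigma)$.*

PROOF. There is $\kappa\in(0,1)$ with $|P^lu|+|P^lN|\le c\kappa^l$. Hence

$$\Bigl\|\sum_iC_iu(x_i)\Bigr\|^2\le c\sum_i|C_i|^2$$

for deterministic matrices $C_i$. Theorems 2.6 and 2.7 with $\Gamma=I$ bound exactly such sums of squared coefficients. They therefore prove the theorem when $N=0$. It remains to show that the input $N(x_i)Z_i$ contributes $o(\sigma)$ to $\theta$.

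Let $\Psi_{ki}$ and $\Theta_{ki}$ be the deterministic coefficients of $U_i$ in $Z_k$ and $\theta_k$ when (1.1)–(1.2) are solved. The results of Section 2 with $\Gamma=I$ give

$$\sum_i|\Psi_{ki}|^2\to0,\qquad\sum_i|\Theta_{ki}|^2=O(\sigma_k^2),\qquad\Theta_{ki}=o(\sigma_k)\text{ for fixed }i.$$

We use a telescoping decomposition in the manner of McLeish (1975):

$$N(x_i)Z_i=\sum_{l=0}^{i-1}M_{i-l}^l+e_i,\qquad M_j^l=\bigl(P^lN(x_j)-P^{l+1}N(x_{j-1})\bigr)Z_j,$$

$$e_i=P^iN(x_0)Z_0+\sum_{j<i}P^{i-j}N(x_j)(Z_{j+1}-Z_j).$$

For each $l$, the $M_j^l$ are martingale differences with $\|M_j^l\|\le c\kappa^l\|Z_j\|$. With $m_i=1+\max_{j\le i}\|Z_j\|$, we also have

$$\|e_i\|\le cm_i\Bigl(\kappa^i+\sum_{j<i}\kappa^{i-j}(\beta_j+\gamma_j)\Bigr).$$

The term in parentheses tends to zero. It is also $o(\sigma_i)$, because $\sigma_j\le c\sigma_i\kappa^{-(i-j)/2}$.

Apply orthogonality for each $l$, and apply Lemma A.1 with $\sigma\equiv1$ to the input $e$. This gives $\|Z_k\|\le o(1)m_{k-1}$, so $\|Z_k\|\to0$. Hence $e=o(\sigma)$, and it contributes $o(\sigma)$ to $\theta$ by (2.4). The martingale terms contribute at most

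$$c\sum_{l\ge0}\kappa^l\Bigl(\sum_{l<i<k}|\Theta_{ki}|^2\|Z_{i-l}\|^2\Bigr)^{1/2},$$

which is $o(\sigma_k)$ by dominated convergence in $l$. □

REMARK. This is the noise model of Haque, Khodadadian and Maguluri (2024), and their step-sizes satisfy our hypotheses. For those step-sizes they also give finite-time remainder bounds, which we do not attempt.

## APPENDIX: AUXILIARY RESULTS

Assumptions 2.2–2.4 are in force, and the constants $\mu,\lambda,\nu$ are as in Section 2.

**A.1. The feedback operator.**

LEMMA A.1. *Let $\sigma$ be tempered, and consider sequences of square integrable random vectors.*

1. *For fixed $j$, $\Phi_j^k$ and $R_j^k$ are $o(\sigma_k)$. The operators $S,F,D,K$ preserve both $O(\sigma)$ and $o(\sigma)$.*

2. *Fix $k$ and $\eta\ge0$. If $\|y_k\|\le\sigma_k$ and $\|y_k-y_j\|\le\sigma_k(\tau_{jk}+\eta)e^{\mu\tau_{jk}}$ for all $j<k$, then*
$$\|(Dy)_k\|\le c\sigma_k(\delta_k+\eta+e^{-\nu t_{0k}}).$$
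*In particular, $DA_{21}S$ maps $O(\sigma)$ into $o(\sigma)$.*

3. *If $y=f+Ky$, then $y=O(\sigma)$ if and only if $f=O(\sigma)$. In that case $y=f+Kf+o(\sigma)$.*

*The conclusions at time $k$ use the hypotheses only up to time $k$. They hold uniformly over families that satisfy the hypotheses uniformly.*

PROOF. We have $\sigma_k\ge ce^{-\mu\tau_{0k}}$ and $\tau_{jk}\le\delta_k(1+t_{jk})$, with $\mu\delta_k\le\nu/2$ for large $k$. Moreover, the sums

$$\sum_{j<k}\beta_je^{-(\lambda-\mu)\tau_{jk}},\qquad\sum_{j<k}\gamma_j(1+t_{jk})e^{-\nu t_{jk}/2}$$

are bounded. Together with (2.2), these facts prove part 1. They also prove the bound in part 2, because

$$(Dy)_k=\sum_{j<k}\gamma_jR_{j+1}^k(y_j-y_k)-R_0^kA_{22}^{-1}y_k.$$

If $y=A_{21}Su$ with $u=O(\sigma)$, then $y=O(\sigma)$ and $\|y_{l+1}-y_l\|\le c\beta_l\sigma_l$. So the bound applies to a constant multiple of $y$, with $\eta=0$.

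Since $K^2$ contains the factor $DA_{21}S$, there is a sequence $\eta_k\to0$, independent of $y$, with

$$\|(K^2y)_k\|\le\eta_k\sigma_k\max_{j<k}\|y_j\|/\sigma_j.$$

If $f=O(\sigma)$, the identity $y=f+Kf+K^2y$ shows by induction that $y=O(\sigma)$, and then $K^2y=o(\sigma)$. The converse follows from part 1. All these bounds involve only majorants of the data up to time $k$, which gives the last assertion. □

**A.2. An observability inequality.** For $z\in\mathbf R^m$, let $|z|_*=\max_{0\le s<m}|A_{12}A_{22}^sz|$.

LEMMA A.2. *There are $h,c>0$ with the following property. Let $C=[l,l']$ be a sufficiently late interval with $t_{ll'}\le h$. Suppose that $C$ is partitioned into $3^{m-1}$ consecutive intervals $C_q$, each of slow length at least $\ell\in(0,1]$. If $z_u=R_l^uz$, then*

$$|z|_*\le c\ell^{-m}M,\qquad M=\max_q\Bigl|\sum_{u\in C_q}\beta_uA_{12}z_u\Bigr|.$$

PROOF. Suppose first that $A_{12}$ has full column rank. For small $h$, we have $|z_u-z|\le|z|/2$ on $C$. Hence $\ell|z|/2\le|\sum_C\beta_uz_u|\le cM$, which suffices.

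Otherwise, $\beta_u\le c_0\gamma_u$ on $C$. Let $y_u^s$ be a fixed coordinate of $A_{12}A_{22}^sz_u$, so that $y_u^s-y_{u+1}^s=\gamma_uy_u^{s+1}$. We claim that, on any union of $3^s$ consecutive pieces,

$$\min y^s\le\eta_s,\qquad\max y^s\ge-\eta_s,\qquad\text{where }\eta_s=(2c_0/\ell)^sM/\ell.$$

For $s=0$, this follows from the definition of $M$. Given $3^{s+1}$ pieces, choose $u$ in the first third with $y_u^s\le\eta_s$, and $v$ in the last third with $y_v^s\ge-\eta_s$. Then $\sum_{i=u}^{v-1}\gamma_iy_i^{s+1}\le2\eta_s$, while $t_{uv}\ge\ell/c_0$. So $\min y^{s+1}\le\eta_{s+1}$. The maximum is treated symmetrically, and the claim follows.

Let $y^*=\max_{s<m,\,u\in C}|y_u^s|$. By the Cayley–Hamilton theorem, each $y^s$ with $s<m$ oscillates by at most $chy^*$ on $C$. The claim gives $y^*\le c\ell^{-m}M+chy^*$, and it remains to take $h$ small. □

**A.3. Verification of (2.7).**

LEMMA A.3. *Let Assumption 2.1 hold, let $\sigma$ be a scale and let $w=O(\sigma)$. Then $T_j(\rho)=o(\sigma_j)$ for every $\rho>0$.*

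PROOF. We may assume that $\rho\le1$. Constants may depend on $\rho$. Partition the large integers into consecutive blocks $B_p=[n_p,n_{p+1})$ of slow length between $\rho/8$ and $\rho/4$. The indices before the first block contribute $o(\sigma_j)$. Put

$$z_u^p=\sum_{i\in B_p}\gamma_iR_{i+1}^uW_i\quad(u\ge n_{p+1}),\qquad s_p=\sigma_{n_{p+2}}.$$

Then $\|z_u^p\|\le c$, and $\beta_u\le cs_p$ for $u\in B_{p+1}$. For any $[u,v)\subset B_{p+1}$, we have $B_p\subset J_u\cap J_v$, so

$$\Bigl\|\sum_{l=u}^{v-1}\beta_lA_{12}z_l^p\Bigr\|=\Bigl\|\sum_{i\in B_p}(\xi_i^u-\xi_i^v)\Bigr\|\le w_u+w_v\le cs_p.\tag{A.1}$$

Fix $j\ge n_{p+2}$. Divide $B_{p+1}$ into intervals according to the value of $q=\lfloor t_{uj}/h\rfloor$, with $h$ from Lemma A.2. Since $\sum_{q\ge0}(q+1)^{-2}<2$, one of them, say $C$, has slow length at least $\rho/(16(q+1)^2)$. Denote its slow length by $3^m\ell$ and its first element by $l$. We claim that

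$$\bigl\|\,|z_l^p|_*\bigr\|\le cs_p\ell^{-m}.\tag{A.2}$$

If some $u\in C$ has $\beta_u>\ell$, then $\ell\le cs_p$, and (A.2) follows from $\|z_l^p\|\le c$. Otherwise $C$ can be partitioned as in Lemma A.2. Applying that lemma to each sample path, and (A.1) to each of the $3^{m-1}$ pieces, again gives (A.2).

The matrix $R_l^j$ is a polynomial in $A_{22}$. By equivalence of norms on the algebra generated by $A_{22}$, it is a combination of $I,A_{22},\dots,A_{22}^{m-1}$ with coefficients at most $c|R_l^j|$ in absolute value. Therefore

$$\|A_{12}z_j^p\|\le cs_p(q+1)^{2m}e^{-\nu hq}\le cs_p\exp(-\nu t_{n_{p+2},j}/2).$$

A block contributes to $T_j(\rho)$ only if $v_p:=\tau_{n_{p+2},j}\ge\rho/2$. For such a block, $s_p\le c\sigma_je^{\mu v_p}$ and $t_{n_{p+2},j}\ge v_p/\delta_j-1$. Thus

$$T_j(\rho)\le o(\sigma_j)+c\sigma_j\sum_{p:\,v_p\ge\rho/2}\exp\Bigl(-\Bigl(\frac{\nu}{2\delta_j}-\mu\Bigr)v_p\Bigr).$$

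The $v_p$ are at least $\rho/8$ apart and $\delta_j\to0$, so the last sum tends to zero. □

## REFERENCES

BORKAR, V. S. (1997). Stochastic approximation with two time scales. *Systems Control Lett.* **29** 291–294.

CHANG, K. W. (1972). Singular perturbations of a general boundary value problem. *SIAM J. Math. Anal.* **3** 520–526.

GOLDREICH, O., WEI, Z., BONNERJEE, S., LI, J. and WU, W. B. (2025). Asymptotic theory of SGD with a general learning-rate. *Advances in Neural Information Processing Systems* **38**.

HAN, Y., LI, X., LIANG, J. and ZHANG, Z. (2024). Decoupled functional central limit theorems for two-time-scale stochastic approximation. arXiv:2412.17070.

HAQUE, S. U., KHODADADIAN, S. and MAGULURI, S. T. (2024). Tight finite time bounds of two-time-scale linear stochastic approximation with Markovian noise. arXiv:2401.00364.

HU, J., DOSHI, V. and EUN, D. Y. (2024). Central limit theorem for two-timescale stochastic approximation with Markovian noise: Theory and applications. arXiv:2401.09339.

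KALEDIN, M., MOULINES, E., NAUMOV, A., TADIC, V. and WAI, H.-T. (2020). Finite time analysis of linear two-timescale stochastic approximation with Markovian noise. In *Proceedings of the 33rd Conference on Learning Theory*. arXiv:2002.01268.

KONDA, V. R. and TSITSIKLIS, J. N. (2004). Convergence rate of linear two-time-scale stochastic approximation. *Ann. Appl. Probab.* **14** 796–819.

MCLEISH, D. L. (1975). A maximal inequality and dependent strong laws. *Ann. Probab.* **3** 829–839.

MOKKADEM, A. and PELLETIER, M. (2006). Convergence rate and averaging of nonlinear two-time-scale stochastic approximation algorithms. *Ann. Appl. Probab.* **16** 1671–1702.

POLYAK, B. T. and JUDITSKY, A. B. (1992). Acceleration of stochastic approximation by averaging. *SIAM J. Control Optim.* **30** 838–855.
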